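\documentclass[runningheads]{svmult}
\usepackage{amsmath,amssymb}

\begin{document}
\title*{Stochastic Dynamics of a Vortex Filament.
\protect\newline Exact Spectrum under Large Scale Stretching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Exact Spectrum of a Stirred Vortex Filament}
\institute{}
\maketitle

\begin{abstract}
A vortex filament moving in the local induction approximation is bent and stretched by a white noise with finitely many harmonics. It is damped by linear friction and by a small scale sink. We prove that, when the sink is removed, every limiting stationary state has a power spectrum $S_\kappa\propto\kappa^{-p}$ with nonzero amplitude, and we find $p$ exactly. For plain stretching of intensity $\sigma^2$ and friction $\alpha>\sigma^2/2$ the result is $p=\frac72+\frac12\sqrt{1+16\alpha/\sigma^2}$. No closure hypothesis is made, and the nonlinearity may be arbitrarily strong. The spectrum $\kappa^{-5}$, obtained earlier in the direct interaction approximation, is the end point of this family.
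\end{abstract}

\section{Introduction}

Nemirovskii and Baltsevich \cite{NB} asked which spectrum is established on a vortex line in He~II that moves in the local induction approximation (LIA) and is stirred at large scales. In the direct interaction approximation they found $S_\kappa\propto\kappa^{-11/3}$ for a constant flux of length and $S_\kappa\propto\kappa^{-5}$ for a constant flux of curvature (see also \cite{N16}). In their simulations the slope changed with the intensity of the stirring.

The LIA is integrable \cite{HAS,ZS}, and it is generally accepted that it cannot carry a cascade by itself \cite{SV}. The present theories of Kelvin wave turbulence \cite{KS,LN} therefore go beyond it, and they rest on kinetic equations. Rigorous work has given transfer of energy for deterministic filaments with corners \cite{BV}, the existence and some properties of statistically stationary solutions \cite{GH,GS}, and flux laws for the driven Schr\"odinger equation \cite{BED}. We know of no proof of a spectral exponent for a randomly driven filament.

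Here we give such a proof. Random stretching makes the logarithm of the wave number of a Kelvin wave diffuse, and this diffusion competes with friction. The mechanism is Batchelor's \cite{BAT}. For a damped passive scalar the resulting nonuniversal exponent was found in \cite{CH,NAM}, and the undamped law was proved in \cite{BBPS}. Those problems are linear in the advected field. Our contribution is to show that the exponent is exact for the nonlinear filament at any strength of the nonlinearity, and that the amplitude cannot vanish. The main tool is the family of integrals which controls rough norms of deterministic solutions in \cite{KVZ,KT}.

Our statement of the problem differs from that of \cite{NB}. The stirring is prescribed through rates of bending and stretching, friction acts at all scales, and the line has periodic curvature but need not be closed. Section~2 explains these choices and states the result. In Sect.~3 we derive an equation for the pair correlator with a controlled remainder. We solve it in Sect.~4, prove in Sect.~5 that the amplitude is positive, and discuss particular cases in Sect.~6.

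\section{Analytical Investigation}

For $2\pi$-periodic functions of $\xi$ we write $\oint$ for the mean over a period, $e_k=e^{ik\xi}$, $f=\sum f_ke_k$, $(f,g)=\mathrm{Re}\oint\bar fg$ and $\|f\|^2=(f,f)$. Angular brackets denote statistical averages.

The equation considered in \cite{NB} is
\begin{equation}
\partial_t\mathbf s=\beta\,\mathbf s'\times\mathbf s''+\mathbf d+\boldsymbol\zeta . \label{old}
\end{equation}
Let the sink be $\mathbf d_k=-d_k\mathbf s_k$ with $d_k\ge0$, and let the white force $\boldsymbol\zeta$ be confined to $|k|\le k_+$. It injects $\|\mathbf s'\|^2$ and $\|\mathbf s''\|^2$ at rates $P^L>0$ and $P^K\le k_+^2P^L$, and the nonlinear term conserves both quantities. Any stationary state regular enough for It\^o's formula thus satisfies
\[
2\sum d_kk^2\langle|\mathbf s_k|^2\rangle=P^L,\qquad
2\sum d_kk^4\langle|\mathbf s_k|^2\rangle=P^K\le k_+^2P^L .
\]
As in Fj{\o}rtoft's argument \cite{FJ}, the length dissipated beyond a wave number $\kappa$ is then at most $(k_+/\kappa)^2P^L$. This excludes the constant flux of length behind the $\kappa^{-11/3}$ law. If $d_k=0$ for $|k|\le k_+$, the two relations are incompatible, so a stationary state of (\ref{old}) requires friction at the stirring scale. In addition, the force $\boldsymbol\zeta$ changes $|\mathbf s'|$, so that $\xi$ does not remain the arclength.

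To keep $\xi$ equal to the arclength we describe the line by Hasimoto's complex curvature $\psi$:
\begin{equation}
\mathbf s'=\mathbf t,\qquad \mathbf t'=\mathrm{Re}\,\psi\;\mathbf n_1+\mathrm{Im}\,\psi\;\mathbf n_2,\qquad
\mathbf n_1'+i\mathbf n_2'=-\psi\,\mathbf t . \label{frame}
\end{equation}
A periodic $\psi$ determines, up to a rigid motion, a line made of congruent pieces. Up to a uniform rotation of the normals, the LIA is equivalent \cite{HAS} to
\[
\partial_t\psi=\mathcal N(\psi)=i\beta\left(\psi''+\tfrac12|\psi|^2\psi\right).
\]
Bending adds a function to $\psi$. Stretching by a periodic field $v(\xi)$ with flow $\varphi_\tau$ acts as
\begin{equation}
e^{\tau A}\psi=(\varphi_\tau')^\theta\,\psi\circ\varphi_\tau,\qquad A=v\,\partial_\xi+\theta v' . \label{stretch}
\end{equation}
Plain stretching, in which line elements change their lengths and keep their directions, has $\theta=1$. We allow any $\theta>0$ and put $a=2\theta-1$. The equation of motion is
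\begin{equation}
d\psi=\left(\mathcal N(\psi)-\alpha\psi+\nu\psi''\right)dt+\sum_jA_j\psi\circ dB_j+\sum_kb_ke_k\,dW_k . \label{eq}
\end{equation}
Here $\alpha\ge0$ is the friction and $\nu>0$ is the small scale sink. The real $B_j$ and the complex $W_k$ are independent Wiener processes, normalized by $\langle B_j^2\rangle=\langle|W_k|^2\rangle=t$, and $\circ$ is the Stratonovich product. The operators $A_j$ correspond to the fields $v_j=c_q\cos q\xi,\ c_q\sin q\xi$ with $q\ge1$. Only finitely many of the real numbers $c_q,b_k$ are nonzero, and
\[
\sigma^2=\sum c_q^2q^2>0,\qquad P=\sum b_k^2>0 .
\]
By a stationary state $\mu_\nu$ we mean the one-time law of a stationary (martingale) solution that is continuous in $L^2$ and has $\langle\|\psi'\|^2\rangle<\infty$.

The spectrum $S$ of the line is defined through Bochner's theorem:
\[
\Big\langle\oint\mathbf s''(\xi+h)\cdot\mathbf s''(\xi)\Big\rangle=\int e^{ikh}\,\mathsf m(dk),\qquad S(dk)=k^{-4}\,\mathsf m(dk)\quad(k\ne0).
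\]
For a closed loop $S$ has the masses $\langle|\mathbf s_k|^2\rangle$, which is the trace of the correlator studied in \cite{NB}. Finally we put
\begin{equation}
\gamma(x)=\tfrac12\sigma^2(x+a)(x+a+1)-2\alpha=\tfrac12\sigma^2(x-r)(x-r_-), \label{gamma}
\end{equation}
where $r=\frac12-2\theta+\frac12\sqrt{1+16\alpha/\sigma^2}$ and $r_-=-(r+2a+1)$.

\begin{theorem}
Let $\beta$ be any real number, and suppose that
\begin{equation}
r>\max\{0,\ a^2-2a-1\}. \label{cond}
\end{equation}
Then stationary states exist for every $\nu>0$. Along any sequence $\mu_\nu$ with $\nu\to0$ we have $\nu\langle\|\psi'\|^2\rangle_\nu\to0$, and a subsequence converges weakly on $L^2$. For every limit $\mu$ there is a constant $0<C_\mu<\infty$ such that, as $\kappa\to\infty$,
\begin{equation}
\sum_{|k|>\kappa}\langle|\psi_k|^2\rangle\sim C_\mu\kappa^{-r},\qquad
S(|k|>\kappa)\sim\frac{r}{r+4}\,C_\mu\,\kappa^{-r-4}. \label{main}
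\end{equation}
In this sense $S_\kappa\propto\kappa^{-p}$, where
\begin{equation}
p=r+5=\frac{11}2-2\theta+\frac12\sqrt{1+\frac{16\alpha}{\sigma^2}} . \label{p}
\end{equation}
\end{theorem}

The proof occupies Sects.~3--5. Positive constants $C,c$ may change from line to line, but do not depend on $\kappa$, $\nu$ or $\psi$.

\section{Conservation Laws and Pair Correlators}

We first consider the mean square curvature $K=\|\psi\|^2$. The stirring and the friction act on a functional $\Phi(\psi)$ through
\begin{align*}
\mathcal L\Phi&=\tfrac12\sum_j\partial_\tau^2\Phi(e^{\tau A_j}\psi)\big|_{\tau=0}-\alpha\,d\Phi[\psi]
+\tfrac14\sum_kb_k^2\big(d^2\Phi[e_k,e_k]+d^2\Phi[ie_k,ie_k]\big),\\
\Gamma(\Phi)&=\sum_jd\Phi[A_j\psi]^2+\tfrac12\sum_kb_k^2\big(d\Phi[e_k]^2+d\Phi[ie_k]^2\big).
\end{align*}
The chain rule is $\mathcal Lh(\Phi)=h'(\Phi)\mathcal L\Phi+\frac12h''(\Phi)\Gamma(\Phi)$. We call a real functional $\Phi$ \emph{admissible} if the following hold:
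\begin{itemize}
\item it is $C^2$ on $L^2$, has bounded derivatives and is constant outside a ball;
\item its gradient maps $H^1$ continuously into $H^1$, with at most linear growth;
\item $\mathcal L\Phi$ and $d\Phi[\mathcal N]$ extend to bounded continuous functions on $L^2$.
\end{itemize}
Under the first two conditions It\^o's formula holds for solutions lying in $C_tL^2\cap L^2_tH^1$ \cite{PAR}. Stationarity then gives
\begin{equation}
\big\langle\mathcal L\Phi+d\Phi[\mathcal N]+\nu\,d\Phi[\psi'']\big\rangle_\nu=0 . \label{ito}
\end{equation}

We have $\sum_jA_j^2=\sum_qc_q^2\,\partial_\xi^2+\theta(\theta-1)\sigma^2$, and the operator $A$ with $v=e_{\pm q}$ sends $e_k$ to $i(k\pm\theta q)e_{k\pm q}$. For $Q=\sum w_k|\psi_k|^2$ this yields
\begin{align}
\mathcal LQ=\sum_k|\psi_k|^2\Big\{&\sum_q\frac{c_q^2}2\Big[\sum_\pm(k\pm\theta q)^2w_{k\pm q}-2k^2w_k\Big]\nonumber\\
&+\big(\theta(\theta-1)\sigma^2-2\alpha\big)w_k\Big\}+\sum_kb_k^2w_k . \label{quad}
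\end{align}
In particular $\mathcal LK=\gamma(0)K+P$, where $\gamma(0)=-\frac12\sigma^2r(r+2a+1)$. Since $dK[A_j\psi]=a\oint v_j'|\psi|^2$ and $\sum v_j'^2=\sigma^2$, we also have $\Gamma(K)\le a^2\sigma^2K^2+2PK$.

By (\ref{cond}), $r_-<0$ and $\gamma(0)<0$, and we can fix $m>r$ with $ma^2<r(r+2a+1)$. The chain rule gives
\begin{equation}
V=(1+K)^{m+1},\qquad \mathcal LV\le-cV+C . \label{V}
\end{equation}
Take concave functions $h_n$ with $h_n'=1$ on $[0,n]$, $h_n'=0$ beyond $2n$ and $|h_n''|\le C/n$. Apply (\ref{ito}) to $h_n(V)$ and then to $h_n(K)$, and let $n\to\infty$. As $dK[\mathcal N]=0$, we obtain
\begin{equation}
\langle V\rangle_\nu+\nu\big\langle(1+K)^m\|\psi'\|^2\big\rangle_\nu\le C,\qquad
\langle\mathcal LK\rangle_\nu=2\nu\langle\|\psi'\|^2\rangle_\nu=:D_\nu . \label{mom}
\end{equation}
The same inequality holds for Galerkin truncations of the It\^o form of (\ref{eq}), because projecting $A_j\psi$ only decreases the It\^o correction to $K$. The standard compactness method \cite{FG} therefore provides stationary states.

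We next need integrals of the LIA that resolve a given scale. Let $\kappa$ be large and let $z$ lie in one of the two discs $|z\mp\kappa|\le\kappa/4$. Put $G=(z+\partial_\xi)^{-1}$ and $\|y\|_*=\kappa\|y\|+\|y'\|$. Fourier series give $\|Gf\|_*\le C\|f\|$ and $\|y\|_\infty\le C\kappa^{-1/2}\|y\|_*$. Hence
\begin{equation}
\|G(fy_1y_2)\|_*\le\frac C\kappa\|f\|\,\|y_1\|_*\|y_2\|_*,\qquad
\|zG(fy)\|_*\le C\|f\|_\infty\|y\|_* . \label{basic}
\end{equation}
For $K\le c\kappa$ the contraction principle gives a unique periodic solution, with $\|y\|_*\le C\|\psi\|$, of the Riccati equation of the Zakharov--Shabat problem \cite{ZS}. We write
\begin{equation}
y'+zy=\psi+\tfrac14\bar\psi y^2,\qquad I(z)=\oint\bar\psi y . \label{ric}
\end{equation}
The variation $\dot y=dy[h]$ solves
\[
\dot y'+\left(z-\tfrac12\bar\psi y\right)\dot y=h+\tfrac14\bar hy^2 .
\]
By (\ref{basic}) the operator on the left and its transpose have inverses bounded from $\|\cdot\|$ to $\|\cdot\|_*$. Thus $\oint\phi\dot y=\oint g\,(h+\frac14\bar hy^2)$, where $g\in H^1$ solves the transposed equation with right-hand side $\phi$. So the gradients of $I$ and of $\oint\phi y$ are bounded continuous maps of the $L^2$ ball into $H^1$. For smooth $\psi$ and $h=\mathcal N(\psi)$, substitution verifies the classical relations
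\begin{align}
\dot y&=i\beta\left[\psi'-z\psi+\left(z^2+\tfrac12|\psi|^2\right)y-\tfrac14(\bar\psi'+z\bar\psi)y^2\right], \label{ydot}\\
\overline{\mathcal N}y+\bar\psi\dot y&=i\beta\left[|\psi|^2-(\bar\psi'+z\bar\psi)y\right]' .\nonumber
\end{align}
The second of them shows that $dI[\mathcal N]=0$.

Although $A$ contains a derivative, stretching acts on $I$ without loss of smoothness. Write the solution of (\ref{ric}) for $e^{\tau A}\psi$ as $\tilde y\circ\varphi_\tau$, and put $\rho=\varphi_{-\tau}'$. A change of variable gives
\begin{equation}
\tilde y'+z\rho\,\tilde y=\rho^{1-\theta}\left(\psi+\tfrac14\bar\psi\tilde y^2\right),\qquad
I=\oint\rho^{1-\theta}\bar\psi\,\tilde y . \label{rho}
\end{equation}
To compute two derivatives at $\tau=0$ we may take $\rho=\exp(-\tau v'+\frac12\tau^2vv'')$, and we may let $\tau$ be complex. For $|\tau|\le c$ the operator $(z\rho+\partial_\xi)^{-1}$ obeys the same bounds as $G$.

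Iteration of (\ref{rho}) gives $I=\sum_{n\ge1}I_n$. Here $I_n$ is a sum of at most $4^n$ multilinear forms, each evaluated on $n$ copies of $\psi$ and $n$ copies of $\bar\psi$. By (\ref{basic}),
\begin{equation}
|I_n(f_1,\dots,f_{2n})|\le(C/\kappa)^n\prod_i\|f_i\| . \label{multi}
\end{equation}
By Cauchy's inequality the first two $\tau$-derivatives satisfy the same bound. At $\tau=0$ the first term is $I_1=\sum_k|\psi_k|^2/(z+ik)$.

We now remove the contribution of long waves to $I$. For an integer $J$ define
\[
\mathcal Df=\frac1{(J-1)!}\,\partial_x^{J-1}\Big[x^{J-1}\frac{\sqrt x}2\big(f(\sqrt x)-f(-\sqrt x)\big)\Big]_{x=\kappa^2}.
\]
This operation annihilates $z^{-j}$ for $2\le j\le2J$. By Cauchy's inequality, $|\mathcal Df|\le C\kappa\sup|f|$, with the supremum taken over the two discs. Direct calculation gives
\[
\mathcal DI_1=K-Q_\kappa,\qquad Q_\kappa=\sum_kw(k/\kappa)|\psi_k|^2,\qquad w(x)=\Big(\frac{x^2}{1+x^2}\Big)^J .
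\]
Fix $0<\epsilon<\frac12$ with $(1-\epsilon)m\ge r+\epsilon$, and put
\[
\delta=\frac\epsilon{2r+2},\qquad\Lambda=\kappa^{1-\epsilon},\qquad\lambda=\kappa^{1-\delta}.
\]
Let $\psi_<$ and $\psi_>$ be the parts of $\psi$ with $|k|\le\lambda$ and $|k|>\lambda$. Let $\chi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ beyond $2$. Define
\[
\Phi_\kappa=\chi(K/\Lambda)\,\mathrm{Re}\,\mathcal DI,\qquad F_\kappa=K-\Phi_\kappa .
\]
For large $\kappa$ the functional $\Phi_\kappa$ is admissible, and both $\Phi_\kappa$ and $F_\kappa$ are exact integrals of the LIA. The next estimate takes the place of the Dyson equations of \cite{NB}.

\begin{lemma}
There are $J>r+1$ and $\kappa_0$ such that, for all $\kappa\ge\kappa_0$ and all $\psi\in L^2$,
\begin{gather}
|F_\kappa-Q_\kappa|+\big|\mathcal LF_\kappa-\gamma(-\kappa\partial_\kappa)Q_\kappa\big|\le C\mathcal E_\kappa, \label{closure}\\
\mathcal E_\kappa=\kappa^{-\epsilon}\|\psi_>\|^2+\kappa^{-r-\epsilon}V .\nonumber
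\end{gather}
\end{lemma}

\begin{proof}
For $K\le2\Lambda$, (\ref{multi}) shows that $\mathcal DI$, $\mathcal L\mathcal DI$ and $\Gamma(\mathrm{Re}\,\mathcal DI)^{1/2}$ are $O(1+K)$. Also $\mathcal L$ and $\Gamma$ applied to $\chi(K/\Lambda)$ are bounded. So for $K\ge\Lambda$ all four quantities on the left of (\ref{closure}) are $O(K)$, and there $K\le\Lambda^{-m}V\le\kappa^{-r-\epsilon}V$. From now on let $K<\Lambda$, so that
\[
F_\kappa=Q_\kappa-\mathrm{Re}\sum_{n\ge2}\mathcal DI_n .
\]

\emph{The quadratic term.} Taylor's formula in $q$ turns the braces in (\ref{quad}) into
\[
\sigma^2\left[\tfrac12x^2w''+2\theta xw'+(2\theta^2-\theta)w\right]-2\alpha w=\gamma(x\partial_x)w,\qquad x=k/\kappa .
\]
The remainder involves only $w''$, $xw'''$ and $x^2w''''$. It is $O(\kappa^{-2})$ for all $k$, and $O((\lambda/\kappa)^{2J-4})$ for $|k|\le\lambda$. The last sum in (\ref{quad}) is $O(\kappa^{-2J})$. Since $x\partial_x=-\kappa\partial_\kappa$, we get $\mathcal LQ_\kappa=\gamma(-\kappa\partial_\kappa)Q_\kappa+O(\mathcal E_\kappa)$ for large $J$.

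\emph{Terms of high degree.} By (\ref{multi}), $|\mathcal DI_n|+|\mathcal L\mathcal DI_n|\le C\kappa(C\kappa^{-\epsilon})^n$. Fix $n_0$ with $n_0\epsilon\ge r+2$; this choice does not depend on $J$. The terms with $n>n_0$ add up to $O(\kappa^{-r-1})$.

\emph{Terms with $2\le n\le n_0$.} Both $I_n$ and $\mathcal LI_n$ are finite sums of $2n$-linear forms $T$. Each form is built from products, $2n-1$ operators $G$, at most two further operators $zG$, and multiplications by fixed trigonometric polynomials. Its arguments are $\psi$, $\bar\psi$ or forced harmonics, and it satisfies (\ref{multi}) by (\ref{basic}). Substitute $\psi=\psi_<+\psi_>$ and expand. If at least two arguments come from $\psi_>$, then
\[
|\mathcal DT|\le C\kappa^{1-n}(1+K)^{n-1}\|\psi_>\|^2\le C\kappa^{-\epsilon}\|\psi_>\|^2 .
\]

Suppose instead that at most one argument comes from $\psi_>$. The wave numbers in $T$ must add up to zero, so only the harmonics $|k|\le C\lambda$ of that argument contribute. Every $G$ then acts on wave numbers at most $R/2$, where $R=C\lambda$. Hence $T$ is one rational function of $z$ on both discs. It is analytic for $|z|\ge R$ and is $O(z^{-3})$ at infinity.

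On $|z|=R$ the multipliers of $G$ and $zG$ are at most $2$. The Fourier coefficients of each argument have $\ell^1$ norm at most $C(R(1+K))^{1/2}\le C\kappa$. Therefore $|T|\le C\kappa^{2n_0}$ on this circle. The operation $\mathcal D$ removes the Laurent terms $z^{-3},\dots,z^{-2J}$, and what is left gives
\[
|\mathcal DT|\le C\kappa^{2n_0+1}(R/\kappa)^{2J+1}\le C\kappa^{2n_0+1-2J\delta}.
\]
This is $O(\kappa^{-r-1})$ for large $J$. \qed
\end{proof}

\section{Spectrum in the Inertial Interval}

We first show that no curvature escapes to infinite wave numbers. The gradient of $I$ is bounded in $H^1$, so
\[
|d\Phi_\kappa[\psi'']|\le C_\kappa\|\psi'\|+C\|\psi'\|^2\,1_{K\ge\Lambda},
\]
where $C_\kappa$ depends on $\kappa$. Relations (\ref{ito}) and (\ref{mom}) then give
\begin{equation}
\big|\langle\mathcal LF_\kappa\rangle_\nu-D_\nu\big|\le C_\kappa\sqrt\nu+C\Lambda^{-m}. \label{visc}
\end{equation}
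From any sequence $\nu\to0$ choose a subsequence along which
\[
\langle|\psi_k|^2\rangle_\nu\to n_k,\qquad D_\nu\to D\ge0,\qquad\langle K\rangle_\nu\to\sum n_k+N_\infty,\quad N_\infty\ge0 .
\]
The function $w_1=\gamma(x\partial_x)w$ is bounded, vanishes at $0$ and tends to $\gamma(0)$ at infinity. By (\ref{closure}) and (\ref{visc}),
\[
\sum_kw_1(k/\kappa)\,n_k+\gamma(0)N_\infty-D=O(\kappa^{-\epsilon}).
\]
Letting $\kappa\to\infty$ we find $\gamma(0)N_\infty=D$. Since $\gamma(0)<0$, both $D$ and $N_\infty$ vanish.

It follows that $D_\nu\to0$. It also follows that the mean curvature in high harmonics is uniformly small along the subsequence, so the measures $\mu_\nu$ are tight on $L^2$. Let $\mu$ be a weak limit. All averages below refer to $\mu$. By (\ref{mom}), $\langle V\rangle<\infty$ and $n_k=\langle|\psi_k|^2\rangle$. For admissible $\Phi$ the viscous term in (\ref{ito}) is at most $C\nu(1+\langle\|\psi'\|^2\rangle_\nu)$, which tends to zero. Hence
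\begin{equation}
\langle\mathcal L\Phi+d\Phi[\mathcal N]\rangle=0\quad\text{for admissible $\Phi$ and for $\Phi=K$}. \label{inv}
\end{equation}

Put $u(\kappa)=\langle Q_\kappa\rangle$ and $N(\kappa)=\sum_{|k|>\kappa}n_k$, so that $N\le2^Ju$. By (\ref{inv}), $\langle\mathcal LF_\kappa\rangle=0$. The average of (\ref{closure}) is therefore
\begin{equation}
\big|(\kappa\partial_\kappa+r_-)(\kappa\partial_\kappa+r)u\big|\le C\langle\mathcal E_\kappa\rangle\le C\kappa^{-\epsilon}u(\kappa^{1-\delta})+C\kappa^{-r-\epsilon}. \label{ode}
\end{equation}
Suppose that $u=O(\kappa^{-x})$ with $0\le x\le r$; this is true for $x=0$. Then the right-hand side of (\ref{ode}) is $O(\kappa^{-x-\epsilon/2})$. The function $u_1=(\kappa\partial_\kappa+r)u$ is bounded and $r_-<0$. Integrating $(\kappa^{r_-}u_1)'$ from infinity we get $u_1=O(\kappa^{-x-\epsilon/2})$, that is,
\[
(\kappa^ru)'=O(\kappa^{r-1-x-\epsilon/2}).
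\]
So $x$ can be replaced by $\min\{x+\epsilon/3,r\}$. After finitely many steps we reach $x=r$, and one more step gives
\begin{equation}
u(\kappa)=C_0\kappa^{-r}+O(\kappa^{-r-\epsilon/2}),\qquad\langle\mathcal E_\kappa\rangle=O(\kappa^{-r-\epsilon/2}), \label{u}
\end{equation}
with some $C_0\ge0$.

Now $u(\kappa)=\int(\kappa^2+t)^{-J}dM(t)$, where $M(t)=\sum_{k^2\le t}k^{2J}n_k$ is nondecreasing. Karamata's Tauberian theorem for Stieltjes transforms \cite[Theorem 1.7.4]{BGT} says that, for $0<r/2<J$, the convergence $\kappa^ru\to C_0$ implies that $t^{r/2-J}M(t)$ converges to a fixed positive multiple of $C_0$. Integration by parts in $N(\kappa)=\int_{t>\kappa^2}t^{-J}dM$ then gives
\begin{equation}
\kappa^rN(\kappa)\to C_\mu, \label{N}
\end{equation}
where $C_\mu$ is again a positive multiple of $C_0$.

We next pass from $\psi$ to the line itself. Let $\phi$ be a real even Schwartz function with $\hat\phi\in C_c^\infty(\mathbb R\setminus\{0\})$, and put $\phi_\kappa(h)=\kappa\phi(\kappa h)$. We claim that for large $\kappa$
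\begin{equation}
\big|\,\|\phi_\kappa*\mathbf s''\|-\|\phi_\kappa*\psi\|\,\big|^2\le C\mathcal E_\kappa . \label{transfer}
\end{equation}
For $K\ge\Lambda$ this holds because both squared norms are $O(K)$. Let $K<\Lambda$, and put $\mathbf b=(0,\mathrm{Re}\,\psi,\mathrm{Im}\,\psi)$.

By (\ref{frame}), the components of $\mathbf s''(\xi+h)$ in the frame at $\xi$ are $U\mathbf b(\xi+h)$. Here $U(\xi,h)$ is the rotation with $U(\xi,0)=1$ and $\partial_hU=U\Omega(\psi(\xi+h))$, and the skew matrix $\Omega(\psi)$ is real-linear in $\psi$ with norm $|\psi|$. Let $U_<$ be the rotation constructed in the same way from $\psi_<$. Duhamel's formula gives
\[
|U-1|\le C\big(|h|^{1/2}+|h|\big)\|\psi\|,\qquad|U-U_<|\le C\big(|h|^{1/2}+|h|\big)\|\psi_>\| .
\]
We integrate the identity
\[
U\mathbf b=\mathbf b_>+(U-1)\mathbf b_>+(U-U_<)\mathbf b_<+U_<\mathbf b_<
\]
against $\phi_\kappa(h)\,dh$ and take the norm in $\xi$. The first term has norm $\|\phi_\kappa*\psi\|$. The second and third have norm at most $C(K/\kappa)^{1/2}\|\psi_>\|$. For the fourth, $K\le\lambda$ implies $\|\partial_\xi^j\psi_<\|_\infty\le C_j\lambda^{j+1}$, and hence $|\partial_h^j(U_<\mathbf b_<)|\le C_j\lambda^{j+1}$. All moments of $\phi$ vanish, so this term is $O(\lambda(\lambda/\kappa)^j)$ for every $j$. This proves (\ref{transfer}).

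Averaging (\ref{transfer}) and using (\ref{u}) and (\ref{N}), we obtain
\[
\lim\kappa^r\!\int\hat\phi(k/\kappa)^2\,\mathsf m(dk)=\lim\kappa^r\sum_k\hat\phi(k/\kappa)^2n_k=C_\mu r\int_0^\infty\hat\phi(x)^2x^{-r-1}dx .
\]
Approximate the indicator of $1<|x|\le2$ from above and from below by such functions $\hat\phi^2$, and sum over dyadic shells. The result is $\kappa^r\mathsf m(|k|>\kappa)\to C_\mu$. Integration by parts against $k^{-4}$ gives the second limit in (\ref{main}). It remains to prove that $C_\mu\ne0$.

\section{Amplitude of the Spectrum}

Assume that $C_\mu=0$, so that $C_0=0$. We show that the support $\mathcal S$ of $\mu$ is then locally compact, and afterwards that the stirring does not allow this.

Put $\ell=r+\epsilon/4$, so that $\gamma(\ell)>0$. By (\ref{u}) the quantity $X=\sum|k|^\ell|\psi_k|^2$ has finite mean. Define
\[
X_T=\int_{\kappa_0}^TF_\kappa\,\kappa^{\ell-1}d\kappa,\qquad c_w=\int_0^\infty w(1/\kappa)\,\kappa^{\ell-1}d\kappa .
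\]
The integrals of $Q_\kappa$ and of $\gamma(-\kappa\partial_\kappa)Q_\kappa$ against $\kappa^{\ell-1}d\kappa$ over $(\kappa_0,\infty)$ are $c_wX+O(K)$ and $\gamma(\ell)c_wX+O(K)$. The integral of $\mathcal E_\kappa$ is at most $C\sum|k|^{\ell'}|\psi_k|^2+CV$ with some $0<\ell'<\ell$, because $(\ell-\epsilon)/(1-\delta)<\ell$. So (\ref{closure}) gives, for every $\eta>0$,
\[
|X_\infty-c_wX|+|\mathcal LX_\infty-\gamma(\ell)c_wX|\le\eta X+C_\eta V ,
\]
where $\mathcal LX_\infty$ means $\lim\mathcal LX_T$. It also gives $|\mathcal LX_T|\le C(X+V)$ uniformly in $T$. Taking $\eta$ small, we get $\mathcal LX_\infty\ge\frac14\gamma(\ell)X_\infty-CV$.

Put $Z_T=X_T-C_1V-C_2$. By (\ref{V}) we can choose first $C_1$ and then $C_2$ so that
\[
\mathcal LZ_\infty\ge\tfrac14\gamma(\ell)Z_\infty .
\]
Let $h$ be smooth and convex, with $h=0$ on the negative half-line and $0<h'\le1$ on the positive one. For finite $T$ we have $|X_T|\le C_TK$, so $h(Z_T)$ vanishes for large $K$. It is therefore an admissible integral of the LIA, and (\ref{inv}) with the chain rule gives $\langle h'(Z_T)\mathcal LZ_T\rangle\le0$. By dominated convergence $\langle h'(Z_\infty)Z_\infty\rangle\le0$, so $Z_\infty\le0$ almost surely.

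Hence $X\le CV$ almost surely. This inequality defines a closed set, so it holds on all of $\mathcal S$. Consequently \emph{the intersection of $\mathcal S$ with any closed ball of $L^2$ is compact}.

We now follow the idea of Bony's maximum principle \cite{BONY}. Fix a smooth function $\phi$, and put
\[
f(\psi)=-\|\psi-\phi\|^2=-K+2(\psi,\phi)-\|\phi\|^2 .
\]
Since $df[A_j\psi]=-a\oint v_j'|\psi|^2+2(\psi,A_j^*\phi)$, the function $\Gamma(f)$ is continuous on $L^2$. We claim that $\Gamma(f)=0$ at one of the points of $\mathcal S$ nearest to $\phi$.

The difficulty is that the cubic term $\mathcal N$ is not defined on $L^2$. We avoid it by using $y$ as a coordinate, in the spirit of \cite{KV}. Take a ball $\mathcal B$ so large that $f<\max_{\mathcal S}f-2$ near its boundary and outside it. On $\mathcal B$ define, with $y$ taken at $z=\kappa$,
\[
f_\kappa=-K+2(y'+\kappa y,\phi)-\|\phi\|^2=f+\tfrac12(\bar\psi y^2,\phi).
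\]
By (\ref{basic}) and (\ref{rho}), the function $\tilde y$ and its derivatives in $\tau$ and along the forced harmonics are $O(\kappa^{-1/2})$ in $L^\infty$. So $f_\kappa\to f$ and $\Gamma(f_\kappa)\to\Gamma(f)$ uniformly on $\mathcal B$. For fixed $\kappa$, relations (\ref{rho}) and (\ref{ydot}) show that $\mathcal Lf_\kappa$ and $df_\kappa[\mathcal N]$ are bounded and continuous on $\mathcal B$. Indeed, the derivatives of $\psi$ in (\ref{ydot}) can be moved onto $y\in H^1$ and the smooth function $\phi$.

Suppose that the claim is false. By compactness we can fix a large $\kappa$ and a number $c>0$ such that $\Gamma(f_\kappa)\ge c$ at all points of $\mathcal S\cap\mathcal B$ where $f_\kappa$ is close enough to its maximum $f_*$ on that set. For small $\eta$ put $H=(f_\kappa-f_*+\eta)_+$, extended by zero outside $\mathcal B$. Then $H^3$ is admissible, $H\le\eta$ on $\mathcal S$, and $\langle H\rangle>0$ by the definition of the support. From (\ref{inv}),
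\[
0=\big\langle H\,\Gamma(f_\kappa)+H^2(\mathcal Lf_\kappa+df_\kappa[\mathcal N])\big\rangle\ge(c-C_\kappa\eta)\langle H\rangle .
\]
This is impossible for small $\eta$, and the claim follows.

Let $\psi_*$ be the nearest point given by the claim, and let $A$ be any $A_j$. We have $A+A^*=av'$, and $\Gamma(f)=0$ gives $2(\psi_*,A^*\phi)=a\oint v'|\psi_*|^2$. Therefore
\[
\partial_\tau\|\psi_*-e^{\tau A}\phi\|^2\big|_{\tau=0}=-2(\psi_*-\phi,A\phi)=a\oint v'|\psi_*-\phi|^2 .
\]
This argument applies at every point of the smooth orbit $e^{\tau A}\phi$, in both directions of $\tau$. Gronwall's inequality for upper Dini derivatives gives
\[
\mathrm{dist}(e^{\tau A}\phi,\mathcal S)\le e^{C|\tau|}\,\mathrm{dist}(\phi,\mathcal S).
\]
If $b_k\ne0$, we also have $(\psi_*-\phi,e_k)=0$, and in the same way $\mathrm{dist}(\phi+\tau e_k,\mathcal S)\le\mathrm{dist}(\phi,\mathcal S)$. Smooth functions are dense, so $\mathcal S$ is invariant under $e^{\tau A}$ and under shifts along $e_k$.

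It follows that $\mathcal S$ contains a translate of the real span of all the functions $e^{\tau A}e_k$. By local compactness this span has finite dimension, so it contains every $A^ne_k$. Take $v=c_q\cos q\xi$ with $c_q\neq0$. For $k\ge0$ the harmonic $e_{k+nq}$ enters $A^ne_k$ with the coefficient
\[
(ic_q/2)^n\prod_{l=0}^{n-1}(k+lq+\theta q)\ne0 ,
\]
and for $k<0$ the same is true of $e_{k-nq}$ with the signs of $q$ reversed. Hence the span has infinite dimension. This contradiction shows that $C_\mu>0$ and completes the proof of the theorem.

\section{Some Particular Cases}

Put $\Delta=\sqrt{1+16\alpha/\sigma^2}$. Formula (\ref{p}) and condition (\ref{cond}) take the following forms.
\begin{center}
\begin{tabular}{llll}
\hline
$\theta$\qquad\qquad & Preserved by stretching & \quad$p$ & \quad Range\\
\hline
$1/2$ & mean square curvature & \quad$(9+\Delta)/2$ & \quad$\alpha>0$\\
$1$ & directions of line elements & \quad$(7+\Delta)/2$ & \quad$\alpha>\sigma^2/2$\\
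$2$ & amplitude of a short wave & \quad$(3+\Delta)/2$ & \quad$\alpha>15\sigma^2/2$\\
\hline
\end{tabular}
\end{center}
In the first two cases $p$ takes every value greater than $5$, which is the whole range of power spectra with finite mean square curvature. The exponent does not depend on $\beta$, on the bending intensity $P$, or on which harmonics are stirred. Stronger stretching makes the spectrum flatter.

For $\theta=1/2$ curvature is injected only at large scales, as the flux argument of \cite{NB} assumes. In this case $p\to5$ as $\alpha/\sigma^2\to0$, and the exponent predicted there is recovered as a limit. The transfer to small scales, however, is performed by the stirring and not by the nonlinearity. Indeed, let $\sigma=0$ and $\alpha>0$. Then $\gamma\equiv-2\alpha$, and (\ref{mom}) and (\ref{closure}) hold for arbitrary $m>r>0$. Relation (\ref{ode}) is replaced by $u\le C\langle\mathcal E_\kappa\rangle$, and the same iteration shows that the spectrum decays faster than any power.

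The theorem does not cover $p\le5$, and so it does not account for the slopes between $-2.5$ and $-3.5$ observed in the simulations of \cite{NB}. For plain stretching without friction, (\ref{p}) formally gives $p=4$, but we have no proof of this value. We have not determined $C_\mu$ or shown that $\mu$ is unique. The spectrum of a closed loop under the additive force of (\ref{old}) also remains open.

\begin{thebibliography}{99}
\bibitem{NB} S.K. Nemirovskii, A.Ja. Baltsevich: Stochastic Dynamics of Vortex Loop. Large Scale Stirring Force. Lecture Notes in Physics \textbf{571}, 219 (2001); cond-mat/0011214
\bibitem{N16} S.K. Nemirovskii: Statistical signature of vortex filaments: dog or tail? arXiv:1611.09716
\bibitem{HAS} H. Hasimoto: J. Fluid Mech. \textbf{51}, 477 (1972)
\bibitem{ZS} V.E. Zakharov, A.B. Shabat: Sov. Phys. JETP \textbf{34}, 62 (1972)
\bibitem{SV} B.V. Svistunov: Phys. Rev. B \textbf{52}, 3647 (1995)
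\bibitem{KS} E. Kozik, B. Svistunov: Phys. Rev. Lett. \textbf{92}, 035301 (2004)
\bibitem{LN} V.S. L'vov, S. Nazarenko: JETP Lett. \textbf{91}, 428 (2010)
\bibitem{BV} V. Banica, L. Vega: Turbulent solutions of the binormal flow and the 1D cubic Schr\"odinger equation. arXiv:2412.14013
\bibitem{GH} E. Gussetti, M. Hofmanov\'a: Statistical solutions to the Schr\"odinger map equation in 1D, via the randomly forced Landau--Lifschitz--Gilbert equation. arXiv:2501.16499
\bibitem{GS} E. Gussetti, M. Sy: On properties of statistically stationary solutions to the one-dimensional Schr\"odinger map equation. arXiv:2508.03551
\bibitem{BED} J. Bedrossian: A note on cascade flux laws for the stochastically-driven nonlinear Schr\"odinger equation. arXiv:2306.03251
\bibitem{BAT} G.K. Batchelor: J. Fluid Mech. \textbf{5}, 113 (1959)
\bibitem{CH} M. Chertkov: Phys. Fluids \textbf{10}, 3017 (1998)
\bibitem{NAM} K. Nam, T.M. Antonsen, P.N. Guzdar, E. Ott: Phys. Rev. Lett. \textbf{83}, 3426 (1999)
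\bibitem{BBPS} J. Bedrossian, A. Blumenthal, S. Punshon-Smith: Comm. Pure Appl. Math. \textbf{75}, 1237 (2022)
\bibitem{KVZ} R. Killip, M. Vi\c{s}an, X. Zhang: Geom. Funct. Anal. \textbf{28}, 1062 (2018)
\bibitem{KT} H. Koch, D. Tataru: Duke Math. J. \textbf{167}, 3207 (2018)
\bibitem{FJ} R. Fj{\o}rtoft: Tellus \textbf{5}, 225 (1953)
\bibitem{PAR} E. Pardoux: Stochastics \textbf{3}, 127 (1979)
\bibitem{FG} F. Flandoli, D. Gatarek: Probab. Theory Relat. Fields \textbf{102}, 367 (1995)
\bibitem{BGT} N.H. Bingham, C.M. Goldie, J.L. Teugels: \textit{Regular Variation} (Cambridge University Press, Cambridge 1987)
\bibitem{BONY} J.-M. Bony: Ann. Inst. Fourier \textbf{19}, 277 (1969)
\bibitem{KV} R. Killip, M. Vi\c{s}an: Ann. of Math. \textbf{190}, 249 (2019)
\end{thebibliography}
\end{document}
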